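\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\nR}[1]{\lVert #1\rVert_{(R)}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
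\newtheorem*{conditionS}{Condition (S)}
\numberwithin{equation}{section}

\title[Lower tails of the SHE with L\'evy noise]{The depth of the valleys: Lower tails of the stochastic heat equation with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how small the solution $Y$ to the stochastic heat equation can be under a multiplicative pure-jump L\'evy white noise with positive jumps. We show that $-\log\P(Y(t,x)<e^{-R})$ is governed, for large $R$, by a deterministic variational problem built from the Laplace exponent of the small jumps. In dimension $d=1$, this covers every such noise of infinite variation for which the equation is solvable. In higher dimensions, we need a one-sided scaling condition. For $\al$-stable noise with $1<\al<2\wedge(1+\frac2d)$, the answer is an explicit constant times $R^{\al/(\al-1)+d/2}$, the counterpart of the $\frac52$-law for the KPZ equation. For Cauchy noise, the tail is doubly exponential. As applications, we find the almost-sure asymptotics of the infimum of the solution over large balls, and we prove a strong comparison principle, with a sharp rate, for nonlinear equations.
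\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the small values of the solution to the stochastic heat equation (SHE)
\begin{equation}\label{eq:SHE}
\partial_tY(t,x)=\tfrac12\Delta Y(t,x)+Y(t,x)\dot\La(t,x),\qquad (t,x)\in(0,\infty)\times\R^d.
\end{equation}
Here $\dot\La$ is a space-time white noise, and the initial condition is $Y_0=1$ (the \emph{flat case}) or $Y_0=\delta_0$ (the \emph{Dirac case}). The time $t>0$ is fixed throughout. For Gaussian noise in $d=1$, the process $\log Y$ solves the KPZ equation, and in the flat case Pu \cite{Pu} has recently proved that
\begin{equation}\label{eq:Gauss}
\log\P(Y(t,x)<e^{-R})\sim-\frac{8\sqrt2}{15\pi\sqrt t}R^{\frac52},\qquad
\log\min_{0\le x\le L}Y(t,x)\sim-\biggl(\frac{15\pi\sqrt t}{8\sqrt2}\log L\biggr)^{\frac25}\quad\text{a.s.}
\end{equation}
as $R,L\to\infty$. The upper bound on the probability is deduced from the Dirac case \cite{CG}, which rests on an exact formula for the law of the solution.

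If $\dot\La$ is a L\'evy noise with positive jumps, \eqref{eq:SHE} can be solved in every dimension, but no exact formula is available. All that seems to be known about small values is that $Y(t,x)>0$ almost surely \cite{BL22}. We are not aware of any bound on the lower tail, or even of a proof that one negative moment is finite. Our aim is to find the analogue of \eqref{eq:Gauss}, including the constants. In the introduction, we state the results for the one-sided stable noise with L\'evy measure
\begin{equation}\label{eq:stable}
\la((z,\infty))=z^{-\al},\qquad z>0,\qquad 0<\al<2\wedge(1+\tfrac2d).
\end{equation}
This is the whole range of $\al$ in which the solution is nondegenerate \cite{BL22}. If $\al<1$, the noise has finite variation and $Y(t,x)$ exceeds a positive deterministic constant. So only $\al\ge1$ is of interest. For $\al>1$, put
\begin{equation}\label{eq:kappa}
\begin{gathered}
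\beta=\frac{\al}{\al-1},\qquad m=d(\al-1),\\
\kappa=\Bigl(1-\frac m2\Bigr)^{\beta-1+\frac d2}\biggl(\frac{2\,\Gamma(\frac1m)}{\sqrt m\,\Gamma(\frac1m+\frac12)}\biggr)^{d}\frac{\Gamma(\beta+1)}{\Gamma(\beta+1+\frac d2)}.
\end{gathered}
\end{equation}

\begin{theoremA}\label{thm:A}
Assume \eqref{eq:stable} and let $x\in\R^d$.
\begin{enumerate}
\item[(i)] If $\al>1$, then in the flat case,
\[
\lim_{R\to\infty}\frac{\log\P(Y(t,x)<e^{-R})}{R^{\beta+d/2}}=-K_t,\qquad K_t=\frac{\kappa\,t^{1+\frac d2-\beta}}{\beta^\beta\,\Gamma(2-\al)^{\beta-1}}.
\]
In the Dirac case, the limit is $-2^{-d}K_t$.
\item[(ii)] If $\al=1$, then in both cases,
\[
\lim_{R\to\infty}\frac1R\log\bigl\lvert\log\P(Y(t,x)<e^{-R})\bigr\rvert=\frac1t.
\]
\end{enumerate}
\end{theoremA}

Thus the solution has negative moments of all orders, although its moment of order $\al$ is infinite. In $d=1$, the exponent $\beta+\frac12$ decreases to the Gaussian value $\frac52$ as $\al\uparrow2$.

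Next, we look at the spatial profile. It need not be locally bounded from above (cf.\ \cite{CDH}), so we cannot rely on continuity, and we work with essential infima. The profile turns out to be locally bounded away from zero, and the depth of its valleys obeys a strong law.

\begin{theoremA}\label{thm:B}
Assume \eqref{eq:stable} and consider the flat case. Almost surely, as $L\to\infty$,
\[
\log\essinf_{|x|\le L}Y(t,x)\sim
\begin{cases}
-(d\log L/K_t)^{1/(\beta+d/2)}&\text{if }\al>1,\\
-t\log\log L&\text{if }\al=1.
\end{cases}
\]
\end{theoremA}

Under Cauchy noise, the deepest valley within distance $L$ therefore has height $(\log L)^{-t+o(1)}$, in every dimension.

Our upper bound does not need the equation to be linear. It yields a version of Mueller's strong comparison principle \cite{Mueller} for jump noise.

\begin{theoremA}\label{thm:C}
Assume \eqref{eq:stable} with $\al>1$, and delete the jumps of size at least $1$. Let $\sigma$ be nondecreasing and $1$-Lipschitz. Let $Y_1,Y_2$ solve $\partial_tY=\frac12\Delta Y+\sigma(Y)\dot\La$ with bounded initial conditions $f_1\ge f_2$ that differ on a set of positive measure. Then $Y_1(t,x)>Y_2(t,x)$ almost surely for each $x$, and
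\[
\limsup_{R\to\infty}\frac{\log\P(Y_1(t,x)-Y_2(t,x)<e^{-R})}{R^{\beta+d/2}}\le-2^{-d}K_t.
\]
\end{theoremA}

\subsection{Review of literature}

For Gaussian noise, strict positivity goes back to \cite{Mueller}. Negative moments and lower tail bounds were obtained in \cite{MN,MF}, and for colored noise on $\R^d$ in \cite{CH}. The $\frac52$-law and its constant were predicted by optimal fluctuation theory \cite{KK,MKV}. They were proved at fixed time in \cite{CG,CC} for Dirac data and in \cite{Pu} for flat data; see \cite{LT} for the short-time regime. Our probability \emph{lower} bound follows the scheme of \cite{Pu}: tilt the noise, compute a first moment, and apply the entropy inequality. The optimal potential behind \eqref{eq:kappa} generalizes the collapsing parabola of \cite{KK,MKV}. Similar profiles occur in mean field games \cite{CMP}.

For L\'evy noise, well-posedness under a moment condition is due to \cite{SLB}. The linear equation was solved under nearly optimal conditions in \cite{BL22,BCL}, and it is the scaling limit of directed polymers in heavy-tailed environments \cite{BL21}. Its \emph{large} values are well understood: see \cite{CK19,BCL} for intermittency, and \cite{CK23} for upper tails and spatial peaks. As in \cite{CK23}, we pass from tails to almost-sure statements by localizing a sum over chains of atoms. Weak comparison principles for jump noise were proved in \cite{CK19,WYZ}.

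\subsection{Overview of the paper}

Section~\ref{sec:prelim} introduces the assumptions, a representation of the solution and the rate function. Section~\ref{sec:tail} is the core of the paper. It contains the tail asymptotics for general noise (Theorem~\ref{thm:tail}), their evaluation (Theorem~\ref{thm:rate}) and the tail of the local infimum (Theorem~\ref{thm:inf}). General versions of Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:valleys} and~\ref{sec:comp}. Three auxiliary lemmas are collected in the Appendix.

The letters $c,C$ denote positive constants that may vary between occurrences. They may depend on $d$, $\la$, $t$ and the initial condition, but never on $R$ or on the truncation level $a$ introduced below. A double integral without differentials is taken over $[0,t]\times\R^d$ with respect to Lebesgue measure.

\section{Preliminaries}\label{sec:prelim}

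Let $\mu$ be a Poisson random measure on $(0,\infty)\times\R^d\times(0,\infty)$ with intensity $\nu=\dd s\,\dd y\,\la(\dd z)$, where $\int(1\wedge z^2)\,\la(\dd z)<\infty$. Let $(\calf_s)$ be its augmented natural filtration. The noise is $\La=\La_<+\La_\ge$, where
\[
\La_<(\dd s,\dd y)=\int_{(0,1)}z\,(\mu-\nu)(\dd s,\dd y,\dd z),\qquad
\La_\ge(\dd s,\dd y)=\int_{[1,\infty)}z\,\mu(\dd s,\dd y,\dd z).
\]
Adding a drift would only multiply $Y(t,x)$ by a constant. For $u,v\ge0$, define
\[
\psi(u)=\int_{(0,1)}(e^{-uz}-1+uz)\,\la(\dd z),\qquad \psi^*(v)=\sup_{u\ge0}\,(uv-\psi(u)).
\]
The following condition is in force in the rest of the paper.

\begin{conditionS}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\int_{(0,1)}z\,\la(\dd z)=\infty$ and $\int_{[1,\infty)}(\log z)^{d/2}\,\la(\dd z)<\infty$.
\item[(b)] There is $q\in(1,2]$ with $q<1+\frac2d$ such that $\psi(Ku)\le CK^q\psi(u)$ for all $K,u\ge1$.
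\end{enumerate}
\end{conditionS}

Part (a) excludes only trivial cases. Without its first half, $Y(t,x)$ has a positive deterministic lower bound, and without its second half, $Y(t,x)$ is infinite \cite{BL22}. Part (b) always holds if $d=1$, because $\psi(u)/u^2$ is nonincreasing. In any dimension, Potter's bounds \cite[Thm.~1.5.6]{BGT} show that (b) holds if $\psi$ is regularly varying at infinity with index less than $1+\frac2d$. This includes \eqref{eq:stable} for $\al\ge1$. We do not treat L\'evy measures in $d\ge2$ that violate (b).

By (a), $\psi'$ is an increasing bijection of $[0,\infty)$, and $\psi^*(\psi'(u))=u\psi'(u)-\psi(u)$. With $q'=q/(q-1)$, part (b) and the bound $\psi(u)\le Cu^2$ give
\begin{equation}\label{eq:power}
\psi(u)\le Cu^q,\qquad \psi^*(v)\ge cv^{q'},\qquad u,v\ge0.
\end{equation}
In particular, $\la([z,1))\le e\,\psi(1/z)\le Cz^{-q}$. We fix
\[
r\in(q,1+\tfrac2d),\qquad \theta=\tfrac1r\bigl(1-\tfrac d2(r-1)\bigr)>0,
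\]
and note that $\int_{(0,1)}z^r\,\la(\dd z)<\infty$.

Let $g(s,y)=(2\pi s)^{-d/2}e^{-|y|^2/(2s)}$. A \emph{segment} is a tuple $e=(s,y;s',y')$ with $0\le s<s'\le t$, and $\tau=s'-s$ is its duration. Let $b_e(v,\cdot)$ be the density at time $v\in(s,s')$ of the Brownian bridge from $(s,y)$ to $(s',y')$, and put $b_e=0$ at other times. Then
\begin{equation}\label{eq:bridge}
\iint b_e^j=C_j\,\tau^{1-\frac d2(j-1)},\qquad 1\le j<1+\tfrac2d.
\end{equation}
A \emph{chain} for $e$ is a sequence $\mathfrak c$ of $n\ge0$ atoms $(s_i,y_i,z_i)$ of $\mu$ with $s<s_1<\dots<s_n<s'$. We set $(s_0,y_0)=(s,y)$ and $(s_{n+1},y_{n+1})=(s',y')$. Let $\mathsf B_{\mathfrak c}$ be the law of the path that joins these $n+2$ points by independent Brownian bridges. For nonnegative functions $k(v,w,z)$ and $U(v,w)$, define a measure on paths $\pi$ by
\begin{equation}\label{eq:M}
\M^{k,U}_e(\dd\pi)=\exp\biggl(-\int_s^{s'}U(v,\pi_v)\,\dd v\biggr)\sum_{\mathfrak c}\prod_{i=1}^nk(s_i,y_i,z_i)\prod_{i=0}^ng(s_{i+1}-s_i,y_{i+1}-y_i)\,\mathsf B_{\mathfrak c}(\dd\pi).
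\end{equation}
Its total mass $Z^{k,U}(e)$ increases with $k$ and decreases with $U$. If $v\in(s,s')$ is not the time of an atom, the Markov property shows that the marginal of $\M^{k,U}_e$ at time $v$ has density
\begin{equation}\label{eq:marginal}
w\mapsto Z^{k,U}(s,y;v,w)\,Z^{k,U}(v,w;s',y').
\end{equation}
Integrating over $w$ gives the Chapman--Kolmogorov equation for $Z^{k,U}$.

For $a\in(0,1]$, let $\kappa_a=\int_{[a,1)}z\,\la(\dd z)$. Take $k=z\bone_{\{z\ge a\}}$ and $U=\kappa_a$, and put $\M^a_x=\int\M^{k,U}_{(0,y;t,x)}\,Y_0(\dd y)$. The total mass $Y^a(t,x)$ of $\M^a_x$ solves \eqref{eq:SHE} with the jumps below $a$ and their compensator removed. We use the following known facts, which hold when $\int_{[1,\infty)}(\log z)^{d/2}\la(\dd z)$ and $\int_{(0,1)}z^r\la(\dd z)$ are finite; see \cite{BL22} and \cite[Sect.~1.3 and Thm.~2.6]{BCL}. Each $Y^a(t,x)$ is almost surely finite. As $a\downarrow0$, it converges almost surely, and in $L^1$ conditionally on $\La_\ge$, to a mild solution $Y(t,x)$ of \eqref{eq:SHE}. This is the solution that we study, in the jointly measurable version $\limsup_jY^{1/j}$.

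We write $Y^a_<$ and $Y_<$ for the same objects with $\La_\ge$ deleted, so that $Y\ge Y_<$. The law of $Y(t,x)$ in the flat case, and that of $Y(t,x)/g(t,x)$ in the Dirac case, do not depend on $x$. It therefore suffices to prove one-point estimates at $x=0$.

Finally, we define the rate function. Let
\[
\calh^{\fl}=\{\ga\in H^1([0,t];\R^d):\ga_t=0\},\qquad \calh^\delta=\{\ga\in\calh^\fl:\ga_0=0\},\qquad \cale(\ga)=\frac12\int_0^t|\dot\ga_s|^2\,\dd s.
\]
Take $\calh=\calh^\fl$ in the flat case and $\calh=\calh^\delta$ in the Dirac case. We call a Borel function $V:[0,t]\times\R^d\to[0,\infty]$ an \emph{$R$-barrier} if
\[
\cale(\ga)+\int_0^tV(s,\ga_s)\,\dd s\ge R\qquad\text{for all }\ga\in\calh,
\]
and we set
\begin{equation}\label{eq:I}
I(R)=\inf\biggl\{\iint\psi^*(V):V\text{ is an $R$-barrier}\biggr\}.
\end{equation}
We write $I^\fl_t$ or $I^\delta_t$ if the case matters. By Lemma~\ref{lem:I}, $I$ is finite and convex with $I(0)=0$, and
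\begin{equation}\label{eq:Iprop}
I(KR)\ge KI(R)\quad\text{for }K\ge1,\qquad I(R)\ge cR^{1+\frac d2}\quad\text{for large }R.
\end{equation}

Barriers will be smoothed by moving paths at random. Fix $\chi\in(\frac12,1)$ with $\chi d(q-1)<1$. Let $\ell(s)$ be the multiple of $(s(t-s))^\chi$ that is positive on $(0,t)$ and has $\cale(\ell)=1$, and let $\zeta$ be uniform on the unit ball. For $\eps\in(0,1)$ and $R\ge1$, let $\phi_\eps(s,\cdot)$ be the density of $\eps\sqrt R\,\ell(s)\zeta$, and put $V_\eps(s,\cdot)=V(s,\cdot)*\phi_\eps(s,\cdot)$. By Jensen's inequality, and because $\zeta$ is centered,
\begin{equation}\label{eq:smooth}
\iint\psi^*(V_\eps)\le\iint\psi^*(V),\qquad \E[\cale(\ga+\eps\sqrt R\,\ell\zeta)]\le\cale(\ga)+\eps^2R.
\end{equation}
In particular, if $V$ is an $R$-barrier, then $V_\eps$ is a $(1-\eps)R$-barrier. For functions $\phi$ on $[0,t]\times\R^d$, we use the norm
\[
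\nR{\phi}=\|\phi\|_{L^1}+R^{d/(2q')}\|\phi\|_{L^q}.
\]

\section{Lower tail bounds on the solution and its local infimum}\label{sec:tail}

Every atom increases the solution, so $Y$ can only be small if atoms are missing and the compensator is left unbalanced. Thinning the atoms so as to create a killing rate $V$ costs $\psi^*(V)$ per unit of space-time volume. This explains \eqref{eq:I}. The proofs are organized as follows.
\begin{itemize}
\item The main task is to exclude cheaper mechanisms, such as a thinning that reacts to clusters of earlier atoms. We condition on the rare event and split the conditioned noise into a martingale part and a random killing rate. Jensen's inequality is then applied under the path measure \eqref{eq:M} \emph{of the martingale part}. On short time intervals, the marginals of this measure are close to those of a Brownian bridge, however unlikely the event is. This is Proposition~\ref{prop:key}.
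\item We apply this estimate along all paths of finite energy. It shows that the mean killing rate, after smoothing, is a barrier. This gives the upper bound.
\item The lower bound uses a deterministic thinning.
\item For the local infimum, we combine Proposition~\ref{prop:key} with a one-sided chaining argument.
\end{itemize}

\subsection{The noise conditioned on a rare event}

For use in Section~\ref{sec:comp}, we allow a predictable coefficient $\eta(s,y)\in[0,1]$ in front of the noise. For $a\in(0,1)$ and a segment $e$, let
\[
k_0=\eta z\bone_{[a,1)}(z),\qquad U_0=\eta\kappa_a,\qquad Z^{a,\eta}=Z^{k_0,U_0},\qquad W^{a,\eta}(e)=\frac{Z^{a,\eta}(e)}{g(s'-s,y'-y)}.
\]
We write $\log_-x=\max(-\log x,0)$.

\begin{proposition}\label{prop:key}
There are $C<\infty$ and $\tau_0\in(0,1]$ such that the following holds for all $a$, all $\eta$ and every event $A$ with $\P(A)=e^{-H}>0$. Let $\Q=\P(\,\cdot\mid A)$. There is a bounded predictable field $V\ge0$ with
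\begin{equation}\label{eq:entropy}
\E_\Q\biggl[\iint\psi^*(V)\biggr]\le H
\end{equation}
such that, for every segment $e$ of duration $\tau\le\tau_0$,
\begin{equation}\label{eq:key}
\E_\Q[\log_-W^{a,\eta}(e)]\le C\tau^\theta+\iint b_e\,(\overline V+C\tau^\theta\widehat V).
\end{equation}
Here $\overline V(s,y)=\E_\Q[V(s,y)]$ and $\widehat V(s,y)=\E_\Q[V(s,y)^{q'}]^{1/q'}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The killing rate}

\smallskip\noindent
Since $\Q\ll\P$, Girsanov's theorem for random measures \cite[Thm.~III.3.17]{JS} provides a predictable function $h(s,y,z)\ge0$ such that $h\nu$ is the $\Q$-compensator of $\mu$. Define
\[
V(s,y)=\int_{[a,1)}z\,(1-h(s,y,z))_+\,\la(\dd z)\le\kappa_a.
\]
The bound \eqref{eq:entropy} is an entropy estimate of the kind that underlies the variational formula in \cite{BDM}, and we prove it directly. Let
\[
f=(\psi')^{-1}(V)\bone_{\{s\le t,\,|y|\le n\}},\qquad G=fz\bone_{\{h<1,\ a\le z<1\}}.
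\]
Then $G$ is bounded and predictable, and it vanishes outside a fixed set of finite $\nu$-measure. Hence $X=-\int G\,\dd\mu+\int(1-e^{-G})\,\dd\nu$ satisfies $\E[e^X]=1$. It follows that $\E_\Q[X]\le\log\E_\Q[e^X]\le H$. On the other hand,
\[
\E_\Q[X]=\E_\Q\biggl[\int G(1-h)\,\dd\nu-\int(e^{-G}-1+G)\,\dd\nu\biggr]\ge\E_\Q\biggl[\iint(fV-\psi(f))\biggr].
\]
The last integrand equals $\psi^*(V)\bone_{\{|y|\le n\}}$. Letting $n\to\infty$ proves \eqref{eq:entropy}.

\medskip\noindent
\textbf{Step 2: Moments of the martingale part}

\smallskip\noindent
Put
\[
k=\frac{k_0}{h\vee1},\qquad U=\int kh\,\la(\dd z),\qquad W(e)=\frac{Z^{k,U}(e)}{g(s'-s,y'-y)}.
\]
Then
\begin{equation}\label{eq:kU}
k\le k_0,\qquad U_0=U+\eta V\le U+V,\qquad k^jh\le z^j\bone_{[a,1)}(z)\quad\text{for }j\ge1.
\end{equation}
The signed measure $M(\dd v,\dd w)=\int k\,\mu(\dd v,\dd w,\dd z)-U\,\dd v\,\dd w$ is a martingale measure under $\Q$. Expanding the exponential in \eqref{eq:M} gives $W=\sum_{n\ge0}W_n$, where
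\begin{equation}\label{eq:chaos}
W_0=1,\qquad W_n(e)=\int_s^{s'}\!\!\int_{\R^d}b_e(v,w)\,W_{n-1}(s,y;v,w)\,M(\dd v,\dd w).
\end{equation}
The expansion converges absolutely in $L^1(\Q)$. Indeed, if $M$ is replaced by its total variation, the $n$th term has mean at most $(2\kappa_a\tau)^n/n!$.

For predictable $G$, we have the moment inequality (see \cite{MR})
\begin{equation}\label{eq:BDG}
\E_\Q\biggl[\Bigl|\int G\,\dd(\mu-h\nu)\Bigr|^r\biggr]\le C\,\E_\Q\biggl[\int|G|^rh\,\dd\nu+\bone_{\{r>2\}}\Bigl(\int G^2h\,\dd\nu\Bigr)^{\frac r2}\biggr].
\end{equation}
Note that $r>2$ forces $d=1$ and $\theta<\frac14$. Write $\|\cdot\|_j$ for the norm of $L^j(\Q)$. By \eqref{eq:bridge}, \eqref{eq:kU} and Minkowski's inequality,
\[
\|W_n(e)\|_r\le C\tau^\theta\sup_{s<v<s',\,w}\|W_{n-1}(s,y;v,w)\|_r,
\]
so $\|W_n(e)\|_r\le(C\tau^\theta)^n$. Conditioning $\Q$ on an event in $\calf_s$ does not change the compensator after time $s$. For $\tau_0$ small enough, we conclude that
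\begin{equation}\label{eq:Wr}
\E_\Q[W(e)\mid\calf_s]=1,\qquad \E_\Q[|W(e)-1|^r\mid\calf_s]^{\frac1r}\le C\tau^\theta=:\delta.
\end{equation}

\medskip\noindent
\textbf{Step 3: Negative moments of the martingale part}

\smallskip\noindent
Fix $e$, and for $v\in[s,s']$ let
\[
N_v=1+\int_s^v\!\!\int_{\R^d}b_e(v',w)\,W(s,y;v',w)\,M(\dd v',\dd w).
\]
This is a c\`adl\`ag $\Q$-martingale without negative jumps, and $N_{s'}=W(e)$ by \eqref{eq:chaos}. For fixed $v\in(s,s')$, the Chapman--Kolmogorov equation reads
\[
W(e)=\int_{\R^d}b_e(v,w)\,W(s,y;v,w)\,W(v,w;s',y')\,\dd w\qquad\text{a.s.}
\]
Applying \eqref{eq:Wr} to the last factor, we get $N_v=\int b_e(v,w)W(s,y;v,w)\,\dd w$ and
\[
\E_\Q[|N_{s'}-N_v|\mid\calf_v]\le\delta N_v.
\]
This inequality extends to stopping times, by approximating them from above by discrete ones and using uniform integrability.

We now argue as for the John--Nirenberg inequality. Let $T_n=\inf\{v:N_v\le2^{-n}\}$. On $\{T_n<\infty\}$, we have $N_{T_n}=2^{-n}$, since $N$ has no negative jumps. On this event, Doob's inequality gives $\Q(T_{n+1}<\infty\mid\calf_{T_n})\le2\delta$. Hence
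\[
\Q(W(e)\le2^{-n})\le(2\delta)^n.
\]
Define $p$ by $\frac1p=\frac1q-\frac1r$, and decrease $\tau_0$ so that $2\delta\le2^{-p-1}$. Then $\|1/W(e)\|_p\le C$.

\medskip\noindent
\textbf{Step 4: Jensen's inequality}

\smallskip\noindent
By Steps 2 and 3, $0<W(e)<\infty$ holds $\Q$-a.s., so we can normalize $\M_e^{k,U}$ to a probability measure. By \eqref{eq:marginal}, its marginal at all but countably many times $v$ has density $b_e(v,\cdot)\Theta(v,\cdot)$, where
\[
\Theta(v,w)=\frac{W(s,y;v,w)\,W(v,w;s',y')}{W(e)}.
\]
By \eqref{eq:kU}, $Z^{a,\eta}\ge Z^{k,U+V}$. The ratio $Z^{k,U+V}(e)/Z^{k,U}(e)$ is the mean of $\exp(-\int V(v,\pi_v)\,\dd v)$ under the normalized measure. Jensen's inequality therefore yields the pathwise bound
\begin{equation}\label{eq:Jensen}
\log_-W^{a,\eta}(e)\le\log_-W(e)+\iint b_eV\Theta.
\end{equation}
By \eqref{eq:Wr} and conditioning on $\calf_v$, we have $\|W(s,y;v,w)W(v,w;s',y')-W(e)\|_r\le C\delta$. H\"older's inequality and Step 3 then give
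\[
\|\Theta(v,w)-1\|_q\le C\delta,\qquad \E_\Q[\log_-W(e)]\le\E_\Q\biggl[\frac{|W(e)-1|}{W(e)}\biggr]\le C\delta.
\]
Thus $\E_\Q[V\Theta]\le\overline V+C\delta\widehat V$, and \eqref{eq:key} follows by taking expectations in \eqref{eq:Jensen}.
\end{proof}

\subsection{Tail bounds for the solution}

Here is our main result.

\begin{theorem}\label{thm:tail}
Assume Condition (S), and consider the flat or the Dirac case. For every $x\in\R^d$ and $\eps\in(0,1)$, and all sufficiently large $R$,
\[
\exp\bigl(-I((1+\eps)R)\bigr)\le\P(Y(t,x)<e^{-R})\le\exp\bigl(-I((1-\eps)R)\bigr).
\]
In particular, $\E[Y(t,x)^{-p}]<\infty$ for all $p>0$.
\end{theorem}

\begin{proof}
The last claim follows from the upper bound and \eqref{eq:Iprop}. We take $x=0$. Let $c_0=\int g(t,y)\,Y_0(\dd y)$. Let $B$ be a path, independent of the noise and of $\zeta$, such that $B_0$ has law $c_0^{-1}g(t,y)Y_0(\dd y)$ and, given $B_0$, $B$ is a Brownian bridge to $B_t=0$. In the flat case, $B$ is a time-reversed Brownian motion.

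\medskip\noindent
\textbf{Step 1: Upper bound}

\smallskip\noindent
We prove slightly more. Either let $Y_0$ be any measure with $0<c_0<\infty$ and $\calh=\calh^\delta$, or let $Y_0$ be Lebesgue measure and $\calh=\calh^\fl$. We claim that there is $R_0$, independent of $a$ and $\eta$, such that
\begin{equation}\label{eq:upper}
\P\biggl(\int Z^{a,\eta}(0,y;t,0)\,Y_0(\dd y)\le e^{-R}\biggr)\le\exp\bigl(-I((1-\eps)R)\bigr),\qquad R\ge R_0.
\end{equation}
The upper bound in the theorem follows by taking $\eta=1$, letting $a\downarrow0$ and using $Y\ge Y_<$.

Let $A$ be the event in \eqref{eq:upper}, and let $\P(A)=e^{-H}$. We may assume that $H\le I(R)$. Take $\Q$ and $V$ from Proposition~\ref{prop:key}. By \eqref{eq:entropy} and Lemma~\ref{lem:I}~(iii), every deterministic $\phi$ satisfies
\begin{equation}\label{eq:Holder}
\iint\overline V|\phi|\le\iint\widehat V|\phi|\le CR\nR{\phi}.
\end{equation}

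Let $n=\lfloor\sqrt R\rfloor$, and partition $[0,t]$ by the points
\begin{equation}\label{eq:partition}
jt/n,\qquad 2^{-j}t,\qquad t-2^{-j}t,\qquad j=1,\dots,n.
\end{equation}
There are at most $3n$ intervals. Their lengths are at most $t/n$, which is less than $\tau_0$ for large $R$. A superscript $n$ on a path denotes linear interpolation along this partition, an operation that does not increase $\cale$. Fix $\ga\in\calh$ with $\cale(\ga)\le R$, and put
\[
\omega=\ga+\eps\sqrt R\,\ell\zeta,\qquad X=B+\omega^n.
\]
For a path $\pi$, let $e_i(\pi)$ be the segments that join its values at consecutive partition points. By the Chapman--Kolmogorov equation, the integral in \eqref{eq:upper} equals $c_0\E_B[\prod_iW^{a,\eta}(e_i(B))]$. Given $\zeta$, the Cameron--Martin theorem shows that the law of $X$ has relative entropy $\cale(\omega^n)\le\cale(\omega)$ with respect to that of $B$. So by a change of measure and Jensen's inequality, we have on $A$ that
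\[
R+\log c_0\le\cale(\omega)+\sum_i\E_B[\log_-W^{a,\eta}(e_i(X))].
\]

We average this over $\zeta$ and over the noise under $\Q$, and we apply \eqref{eq:key} to each segment. Given its values at the partition points, $X$ is a concatenation of Brownian bridges. Hence $\rho=\E[\sum_ib_{e_i(X)}]$ is, for almost every $s$, the density of $X_s$. With \eqref{eq:smooth}, we obtain
\[
R\le\cale(\ga)+\eps^2R+Cn+\iint\rho\,(\overline V+Cn^{-\theta}\widehat V).
\]
Let $\phi^\ga(s,y)=\phi_\eps(s,y-\ga_s)$. By Lemma~\ref{lem:dens}, $\nR{\phi^\ga}\le C_\eps$ and $\nR{\rho-\phi^\ga}\to0$ as $R\to\infty$, uniformly in $\ga$. So \eqref{eq:Holder} gives
\[
R\le\cale(\ga)+\int_0^t\overline V_\eps(s,\ga_s)\,\dd s+\eps^2R+o(R),
\]
uniformly in $a$, $\eta$ and $\ga$. For paths with $\cale(\ga)>R$, this inequality is trivial. Therefore $\overline V_\eps$ is a $(1-\eps)R$-barrier for large $R$. By \eqref{eq:smooth}, Jensen's inequality and \eqref{eq:entropy},
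\[
I((1-\eps)R)\le\iint\psi^*(\overline V_\eps)\le\iint\psi^*(\overline V)\le H.
\]
This proves \eqref{eq:upper}.

\medskip\noindent
\textbf{Step 2: Lower bound}

\smallskip\noindent
Let $\eps<\frac14$ and let $R$ be large. Choose an $R$-barrier $V$ with $\iint\psi^*(V)\le I(R)+1$, and set $F(\pi)=\int_0^tV_\eps(s,\pi_s)\,\dd s$. By Lemma~\ref{lem:I}~(iii) and Lemma~\ref{lem:dens}~(i), there is $\delta>0$, depending on $\eps$ but not on $R$, such that
\[
|F(\pi)-F(\pi')|\le\eps R\qquad\text{whenever }\|\pi-\pi'\|_\infty\le\delta\sqrt R.
\]
Let $\widetilde B$ be the linear interpolation of $B$ along $N$ intervals of equal length, where $N\ge dt/\delta^2$ is fixed. By the Gaussian tail of the maximum of a bridge, the event $\{\|B-\widetilde B\|_\infty>\delta\sqrt R\}$ has probability at most $2dNe^{-R}$. Since $V_\eps$ is a $(1-\eps)R$-barrier, we have outside this event that
\[
F(B)\ge(1-\eps)F(B)\ge(1-3\eps)R-(1-\eps)\cale(\widetilde B).
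\]
The variable $2\cale(\widetilde B)$ is chi-squared with at most $Nd$ degrees of freedom. Thus $\E[e^{-F(B)}]\le C_\eps e^{-(1-3\eps)R}$. By dominated convergence, there is a bounded function $0\le V'\le V_\eps$ with bounded support such that
\begin{equation}\label{eq:Vprime}
\E\biggl[\exp\biggl(-\int_0^tV'(s,B_s)\,\dd s\biggr)\biggr]\le2C_\eps e^{-(1-3\eps)R}.
\end{equation}

Let $f=(\psi')^{-1}(V')$, and define $\Q$ by $\dd\Q/\dd\P=\exp(-\int f\,\dd\La_<-\iint\psi(f))$. Under $\Q$, the measure $\mu$ is Poisson. The intensity of the atoms with $z<1$ is multiplied by $e^{-fz}$, and that of the other atoms is unchanged. The relative entropy is
\[
\mathrm{Ent}(\Q\mid\P)=\iint(f\psi'(f)-\psi(f))=\iint\psi^*(V')\le I(R)+1.
\]
We average \eqref{eq:M} over the small atoms by the Mecke formula. Inserting $j$ of them into a path $\pi$ contributes the factor $\frac1{j!}(\int_0^t\int_{[a,1)}ze^{-zf(s,\pi_s)}\la(\dd z)\,\dd s)^j$. Hence
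\begin{equation}\label{eq:Mecke}
\E_\Q[\M^a_x(\dd\pi)\mid\La_\ge]=e^{-\int_0^tV^a(s,\pi_s)\,\dd s}\,\M^1_x(\dd\pi),\qquad V^a=\int_{[a,1)}z(1-e^{-zf})\,\la(\dd z).
\end{equation}
Note that $V^a\uparrow V'$ as $a\downarrow0$.

It remains to deal with the large jumps. Take $\Xi=\Xi(0)$ and $c$ from Lemma~\ref{lem:large}, and choose $K$ with $\P(\Xi\le K)\ge\frac12$. Let $D$ be the event that $\Xi\le K$ and that $\La_\ge$ has no atom in $[0,t]\times\{|y|\le\sqrt{R/c}\}$. Deleting atoms decreases $\Xi$, so $\P(D)\ge\frac12\exp(-CR^{d/2})$. On $D$, Lemma~\ref{lem:large} shows that the nonempty chains contribute at most $CKe^{-R}$ to the mass of $\M^1_0$. The empty chain contributes $c_0$ times the law of $B$. By \eqref{eq:Vprime}, \eqref{eq:Mecke} and Fatou's lemma,
\[
\E_\Q[Y(t,0)\mid\La_\ge]\le C'_\eps e^{-(1-3\eps)R}\qquad\text{on }D.
\]
So for large $R$, the event $A=\{Y(t,0)<e^{-(1-4\eps)R}\}$ satisfies $\Q(A\mid\La_\ge)\ge1-\eps$ on $D$. We apply the entropy inequality $\Q(A)\log(1/\P(A))\le\mathrm{Ent}(\Q\mid\P)+\log2$ conditionally on $\La_\ge$. Together with \eqref{eq:Iprop}, it gives
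\[
-\log\P(A)\le\frac{I(R)+2}{1-\eps}+CR^{\frac d2}\le(1+2\eps)I(R)\le I((1+2\eps)R).
\]
As $\eps$ was arbitrary, the lower bound follows.
\end{proof}

For regularly varying $\psi$, the variational problem can be solved asymptotically.

\begin{theorem}\label{thm:rate}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\psi$ be regularly varying at infinity with index $\al\in(1,2]$, where $\al<1+\frac2d$. With $\kappa$ from \eqref{eq:kappa}, as $R\to\infty$,
\[
I^\fl_t(R)\sim\kappa\,t\,(Rt)^{\frac d2}\,\psi^*(R/t),\qquad I^\delta_t(R)\sim2^{-d}I^\fl_t(R).
\]
\item[(ii)] If $\la(\dd z)=z^{-2}\,\dd z$ on $(0,1)$, then $\log I(R)\sim R/t$ in both cases.
\end{enumerate}
\end{theorem}

Under \eqref{eq:stable} with $\al>1$, we have $\psi(u)\sim\Gamma(2-\al)u^\al/(\al-1)$ and $\psi^*(v)\sim\beta^{-\beta}\Gamma(2-\al)^{1-\beta}v^\beta$. So Theorem~\ref{thm:A} follows from Theorems~\ref{thm:tail} and~\ref{thm:rate}. As a check, $\kappa=16\sqrt2/(15\pi)$ for $d=1$ and $\al=2$, and inserting $\psi^*(v)=v^2/2$ returns the constant in \eqref{eq:Gauss}.

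\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\textbf{Step 1: Reductions}

\smallskip\noindent
In the Dirac case, averaging a barrier with its reflection under $s\mapsto t-s$ gives a symmetric barrier of no greater cost. A symmetric $V$ is an $R$-barrier if and only if its restriction to $[\frac t2,t]$ is an $\frac R2$-barrier for paths with a free starting point. Hence $I^\delta_t(R)=2I^\fl_{t/2}(R/2)$, and in (i) it suffices to treat the flat case. Reversing time and rescaling space by $\sqrt{Rt}$, we get
\begin{equation}\label{eq:scaling}
I^\fl_t(R)=t\,(Rt)^{\frac d2}\inf_V\iint\psi^*(vV),\qquad v=R/t.
\end{equation}
Here and in Steps 2 and 3, time runs over $[0,1]$, and $V$ ranges over the $1$-barriers for the paths with $\ga_0=0$ and $\ga_1$ free.

\medskip\noindent
\textbf{Step 2: The optimal barrier}

\smallskip\noindent
Note that $m\in(0,2)$ and $m(\beta-1)=d$. Define $T$ and $w:[0,1]\to[0,1]$ by
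\[
T=\int_0^1\frac{\dd x}{\sqrt{x^{-m}-1}}=\frac{\sqrt\pi\,\Gamma(\frac1m+\frac12)}{\Gamma(\frac1m)},\qquad \int_0^{w(s)}\frac{\dd x}{\sqrt{x^{-m}-1}}=Ts.
\]
Then $\dot w=T\sqrt{w^{-m}-1}$, $\ddot w=-\frac m2T^2w^{-m-1}$ and $\dot w(1)=0$. Near $0$, we have $w(s)\asymp s^{2/(2+m)}$ and $\dot w/w\asymp1/s$. With $c_m=1-\frac m2$, a change of variables gives
\[
\int_0^1w(s)^{-m}\,\dd s=\frac{\mathrm B(\frac1m-\frac12,\frac12)}{\mathrm B(\frac1m+\frac12,\frac12)}=\frac1{c_m},
\]
where $\mathrm B$ is the beta function. In particular, $w\in H^1$. Let $\varrho=2\sqrt{c_m/m}/T$ and
\[
V_*(s,y)=c_mw(s)^{-m}\biggl(1-\frac{|y|^2}{\varrho^2w(s)^2}\biggr)_+=\biggl(c_mw(s)^{-m}+\frac{\ddot w(s)}{2w(s)}|y|^2\biggr)_+.
\]
We complete a square, as is done in \cite[Prop.~3.4]{Pu} for $d=1$ and $\al=2$. For $\ga\in H^1$ with $\ga_0=0$,
\[
\cale(\ga)+\int_0^1V_*(s,\ga_s)\,\dd s\ge1+\frac12\int_0^1\Bigl(|\dot\ga|^2+\frac{\ddot w}w|\ga|^2\Bigr)\dd s=1+\frac12\int_0^1\Bigl|\dot\ga-\frac{\dot w}w\ga\Bigr|^2\dd s.
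\]
The integrals are finite by Hardy's inequality. The boundary terms vanish because $\dot w(1)=0$ and $|\ga_s|^2=o(s)$. So $V_*$ is a $1$-barrier, and the barrier inequality is an equality for the paths $\ga=\varrho wy$ with $|y|\le1$. Moreover,
\[
\iint V_*^\beta=c_m^\beta\varrho^d\int_0^1w(s)^{-m}\,\dd s\int_{|y|\le1}(1-|y|^2)^\beta\,\dd y=c_m^{\beta-1}\varrho^d\,\frac{\pi^{d/2}\,\Gamma(\beta+1)}{\Gamma(\beta+1+\frac d2)}=\kappa.
\]
Let $G=V_*^{\beta-1}$. Along each path $\varrho wy$ with $|y|\le1$, any $1$-barrier $V$ has at least the same integral as $V_*$. Hence
\begin{equation}\label{eq:dual}
\iint VG=c_m^{\beta-1}\varrho^d\int_{|y|\le1}(1-|y|^2)^{\beta-1}\int_0^1V(s,\varrho w(s)y)\,\dd s\,\dd y\ge\iint V_*G=\kappa.
\end{equation}

\medskip\noindent
\textbf{Step 3: Proof of (i)}

\smallskip\noindent
Let $\psi'(u)=v$. By the monotone density theorem \cite[Thm.~1.7.2]{BGT}, $uv\sim\al\psi(u)$. Thus $\psi^*(v)\sim(\al-1)\psi(u)$, and $\psi^*$ is regularly varying with index $\beta$. The function $V_*$ has bounded support. Since $m<2$, we have $V_*\in L^{\beta+\delta}$ and $G\in L^{\al+\delta}$ for some $\delta>0$. By Potter's bounds and dominated convergence, as $v\to\infty$,
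\[
\iint\psi^*(vV_*)\sim\kappa\,\psi^*(v),\qquad \iint\psi(uG)\sim\psi(u)\iint G^\al=\kappa\,\psi(u).
\]
The first relation bounds the infimum in \eqref{eq:scaling} from above. For the matching lower bound, Young's inequality and \eqref{eq:dual} show that every $1$-barrier satisfies
\[
\iint\psi^*(vV)\ge uv\iint VG-\iint\psi(uG)\ge\kappa\,(uv-\psi(u))-o(\psi(u))=(\kappa-o(1))\psi^*(v).
\]

\medskip\noindent
\textbf{Step 4: Proof of (ii)}

\smallskip\noindent
Here $\psi'(u)=\int_0^u(1-e^{-z})z^{-1}\,\dd z$. So $\psi(u)\le u(1+\log(u\vee1))$ and $\psi^*(v)\le Ce^v$. Lemma~\ref{lem:I}~(ii) gives $\log I(R)\le R/t+O(\log R)$. Conversely, let $V$ be an $R$-barrier. Testing $V_\eps$ with $\ga=0$ gives $\iint V\phi_\eps\ge(1-\eps)R$. So for $u\ge1$,
\[
\iint\psi^*(V)\ge u(1-\eps)R-\iint\psi(u\phi_\eps)\ge u\bigl((1-\eps)R-t\log u-C_\eps\bigr).
\]
Choosing $\log u=(1-2\eps)R/t$ completes the proof.
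\end{proof}

\subsection{Tail bounds for the local infimum}

Taking the infimum over a unit cube does not change the rate.

\begin{theorem}\label{thm:inf}
Assume Condition (S) and consider the flat case. For every $\eps\in(0,1)$ and all sufficiently large $R$,
\[
\P\Bigl(\essinf_{x\in[0,1]^d}Y(t,x)<e^{-R}\Bigr)\le\exp\bigl(-I((1-\eps)R)\bigr).
\]
\end{theorem}

\begin{proof}
It suffices to consider $Y_<$. For $u>0$, let $F(s,u,x)=\int g(u,x-y)Y_<(s,y)\,\dd y$.

\medskip\noindent
\textbf{Step 1: The loss over a short time}

\smallskip\noindent
We claim that for small $\tau$, uniformly in $s\le t-\tau$, $u$ and $x$,
\begin{equation}\label{eq:short}
\P\Bigl(F(s+\tau,u,x)<e^{-\tau^{\theta/2}}F(s,u+\tau,x)\Bigr)\le\exp(-c\tau^{-\theta}).
\end{equation}
Since $Y^a_<\to Y_<$ in $L^1$, it is enough to show this for $Y^a_<$, uniformly in $a$. In that case, the ratio of the two values of $F$ is $\int W^{a,1}(s,y;s+\tau,y')\,\varpi(\dd y,\dd y')$ for an $\calf_s$-measurable probability measure $\varpi$. The integrand is independent of $\calf_s$, so we may treat $\varpi$ as deterministic.

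Apply Proposition~\ref{prop:key} to the event that this integral is less than $e^{-\tau^{\theta/2}}$, unless that event is null. By \eqref{eq:power} and \eqref{eq:entropy}, $\iint\widehat V^{q'}\le CH$. By \eqref{eq:bridge}, $\|b_e\|_{L^q}\le C\tau^\theta$. Jensen's inequality for $\varpi$, \eqref{eq:key} and H\"older's inequality give
\[
\tau^{\theta/2}\le C\tau^\theta(1+H^{1/q'}).
\]
As $q'\ge2$, this implies $H\ge c\tau^{-\theta}$ for small $\tau$, which is \eqref{eq:short}.

\medskip\noindent
\textbf{Step 2: Chaining}

\smallskip\noindent
For large $k$, let $\tau_k=2^{-k}$ and $s_k=t-\tau_k$. Let $G_k$ be the infimum of $F(s_k,\cdot,\cdot)$ over $[\frac12\tau_k,\tau_k]\times[0,1]^d$, and let $G_k'$ be its minimum over the grid
\[
\mathcal G_k=\bigl([\tfrac14\tau_k,\tau_k]\times[0,1]^d\bigr)\cap\tau_k^2\mathbb Z^{1+d}.
\]
For $(u,x)$ in the first set, choose $(u',x')\in\mathcal G_k$ with $\tau_k^2\le u-u'\le2\tau_k^2$ and $|x-x'|\le\sqrt d\,\tau_k^2$. Since
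\[
\frac{|x-y|^2}u\le\frac{|x'-y|^2}{u'}+\frac{|x-x'|^2}{u-u'},
\]
we have $g(u,x-y)\ge e^{-C\tau_k}g(u',x'-y)$ for all $y$. Hence $G_k\ge e^{-C\tau_k}G_k'$.

Next, $s_k-s_{k-1}=\tau_k$, and $u+\tau_k\in[\frac12\tau_{k-1},\tau_{k-1}]$ for $(u,x)\in\mathcal G_k$. So by \eqref{eq:short},
\[
\P\bigl(G_k'<e^{-\tau_k^{\theta/2}}G_{k-1}\bigr)\le C\tau_k^{-2d-1}\exp(-c\tau_k^{-\theta}).
\]
Let $J=I((1-\eps)R)$, and let $k_*$ be the least $k$ with $\tau_k^{-\theta}\ge J^2$. Summing over $k>k_*$ shows that, for large $R$, we have $\inf_{k\ge k_*}G_k\ge\frac12G'_{k_*}$ outside an event of probability at most $e^{-J}$.

For each $x$, the martingale $F(s_k,\tau_k,x)=\E[Y_<(t,x)\mid\calf_{s_k}]$ converges almost surely to $Y_<(t,x)$. By Fubini's theorem, $\essinf_{[0,1]^d}Y_<(t,\cdot)\ge\inf_{k\ge k_*}G_k$ almost surely. The probability in the theorem is thus at most $e^{-J}+\P(G'_{k_*}<2e^{-R})$.

Let $(u,x)\in\mathcal G_{k_*}$. Because the initial condition is flat, $F(s_{k_*},u,x)$ has the same law as the conditional expectation of $Y_<(t,0)$ given the noise in the time interval $(\tau_{k_*}-u,t-u]$. The conditional Markov inequality and Theorem~\ref{thm:tail}, applied to $Y_<$ with $\eps/2$, give
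\[
\P(F(s_{k_*},u,x)<2e^{-R})\le2\,\P(Y_<(t,0)<4e^{-R})\le2e^{-J}.
\]
The grid $\mathcal G_{k_*}$ has at most $J^C$ points. So for large $R$, the probability in the theorem is at most $e^{-(1-\eps)J}\le\exp(-I((1-\eps)^2R))$, by \eqref{eq:Iprop}. As $\eps$ was arbitrary, we are done.
\end{proof}

\section{The spatial valleys of the solution}\label{sec:valleys}

We now turn the tail bounds into an almost-sure statement. Together with Theorem~\ref{thm:rate}, the next result implies Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:valleys}
Assume Condition (S) and that $\int_{[1,\infty)}z^p\,\la(\dd z)<\infty$ for some $p\in(0,1]$. In the flat case, let $R_L$ solve $I(R_L)=d\log L$. Then
\[
\lim_{L\to\infty}\frac1{R_L}\log\essinf_{|x|\le L}Y(t,x)=-1\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
By \eqref{eq:Iprop}, $R_L\le C\log L$ and $R_{2L}/R_L\to1$. By monotonicity, it suffices to let $L$ run through the powers of $2$. Fix $\eps\in(0,1)$.

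\medskip\noindent
\textbf{Step 1: No valley is too deep}

\smallskip\noindent
Let $R=\frac{1+\eps}{1-\eps}R_L$, and cover the ball of radius $L$ by $CL^d$ unit cubes. Theorem~\ref{thm:inf}, stationarity and \eqref{eq:Iprop} give
\[
\P\Bigl(\essinf_{|x|\le L}Y(t,x)<e^{-R}\Bigr)\le CL^de^{-(1+\eps)I(R_L)}=CL^{-\eps d}.
\]
By the Borel--Cantelli lemma, the lower limit in the theorem is at least $-1$.

\medskip\noindent
\textbf{Step 2: Deep valleys exist}

\smallskip\noindent
Let $R=\frac{1-\eps}{1+\eps}R_L$. Let $S_x$ be the set of paths that stay within distance $\log L$ of $x$, and put $\widetilde Y(x)=\limsup_j\M_x^{1/j}(S_x)$. Then $\widetilde Y(x)\le Y(t,x)$, and $\widetilde Y(x)$ depends only on the noise within distance $\log L$ of $x$. By Fatou's lemma, \eqref{eq:Mecke} with $f=0$, and Lemma~\ref{lem:large},
\[
\E[Y(t,x)-\widetilde Y(x)\mid\La_\ge]\le\M^1_x(S_x^{\mathrm c})\le Ce^{-c(\log L)^2}\Xi(x).
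\]
Since $\E[\Xi(x)^p]<\infty$, Jensen's and Markov's inequalities yield, for large $L$,
\begin{equation}\label{eq:loc}
\P(Y(t,x)-\widetilde Y(x)>e^{-R})\le Ce^{pR-cp(\log L)^2}\le L^{-d-1}.
\end{equation}

Choose $\lfloor c(L/\log L)^d\rfloor$ points $x_i$ with $|x_i|\le L-1$ whose mutual distances exceed $2\log L$. The variables $\widetilde Y(x_i)$ are independent. By Theorem~\ref{thm:tail} and \eqref{eq:Iprop},
\[
\P(\widetilde Y(x_i)<e^{-R})\ge e^{-I((1-\eps)R_L)}\ge L^{-(1-\eps)d}.
\]
With \eqref{eq:loc}, this gives
\[
\P\Bigl(\min_iY(t,x_i)\ge2e^{-R}\Bigr)\le\exp\bigl(-cL^{\eps d}(\log L)^{-d}\bigr)+CL^{-1},
\]
which is summable along the powers of $2$.

Finally, any measurable function is at almost every $x$ no smaller than its essential infimum over the unit ball around $x$. By Fubini's theorem and stationarity, $Y(t,\cdot)$ almost surely has this property at any given point, and so at all the $x_i$. The Borel--Cantelli lemma now shows that the upper limit in the theorem is at most $-1$.
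\end{proof}

\section{Strong comparison for nonlinear equations}\label{sec:comp}

In this section, we suppose in addition that $\int_{(0,\infty)}z^p\,\la(\dd z)<\infty$ for some $p\in(1,2]$ with $p<1+\frac2d$. By \cite{SLB}, for Lipschitz $\sigma$ and bounded measurable $f$, the equation
\begin{equation}\label{eq:nonlinear}
Y(s,x)=\int_{\R^d}g(s,x-y)f(y)\,\dd y+\int_0^s\!\!\int_{\R^d}g(s-v,x-y)\,\sigma(Y(v,y))\,\La(\dd v,\dd y)
\end{equation}
has a unique predictable solution whose $p$th moments are bounded on $[0,t]\times\R^d$. The following result contains Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:comp}
Assume Condition (S) and the above moment condition. Let $\sigma$ be nondecreasing and $1$-Lipschitz. Let $Y_1,Y_2$ solve \eqref{eq:nonlinear} with initial conditions $f_1\ge f_2$ that differ on a set of positive measure. For every $x\in\R^d$ and $\eps\in(0,1)$, and all sufficiently large $R$,
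\[
\P(Y_1(t,x)-Y_2(t,x)<e^{-R})\le\exp\bigl(-I^\delta_t((1-\eps)R)\bigr).
\]
In particular, $Y_1(t,x)>Y_2(t,x)$ almost surely. If $\inf(f_1-f_2)>0$, then $I^\delta_t$ can be replaced by $I^\fl_t$.
\end{theorem}

By Theorem~\ref{thm:tail}, the last bound is attained for $\sigma(y)=y$ and $f_1-f_2=1$. Other Lipschitz constants can be absorbed into the noise.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By translation, we may take $x=0$. Let $f=f_1-f_2$, $D=Y_1-Y_2$ and
\[
\eta=\frac{\sigma(Y_1)-\sigma(Y_2)}{Y_1-Y_2}\bone_{\{Y_1\ne Y_2\}}.
\]
The field $\eta$ is predictable with values in $[0,1]$, and $D$ solves the linear equation $\partial_sD=\frac12\Delta D+\eta D\dot\La$ with initial condition $f$. Keeping $\eta$ fixed, let $D^a$ solve the same equation with the jumps below $a$ and their compensator removed. Put $\Delta_a(s)=\sup_y\E[|D(s,y)-D^a(s,y)|^p]$. The inequality \eqref{eq:BDG}, under $\P$ and with exponent $p$, gives
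\[
\Delta_a(s)\le C\int_0^s(s-v)^{-\frac d2(p-1)}\biggl(\Delta_a(v)+\int_{(0,a)}z^p\,\la(\dd z)\biggr)\dd v.
\]
Iterating this bound shows that $\Delta_a(t)\to0$ as $a\downarrow0$.

The Picard series of $D^a$ converges absolutely in $L^1$, because $\int_{[a,\infty)}z\,\la(\dd z)<\infty$. As in \eqref{eq:chaos}, it sums to $\int Z^{k,U_0}(0,y;t,0)f(y)\,\dd y$ with $k=\eta z\bone_{\{z\ge a\}}\ge k_0$. Therefore,
\[
D^a(t,0)\ge\int_{\R^d}Z^{a,\eta}(0,y;t,0)f(y)\,\dd y.
\]
Now apply \eqref{eq:upper} with $Y_0(\dd y)=f(y)\,\dd y$ and let $a\downarrow0$. If $\inf f>0$, bound $f$ from below by a constant and use the flat version of \eqref{eq:upper}.
\end{proof}

\appendix
\section{Technical results}

\begin{lemma}\label{lem:I}
The following statements hold in both the flat and the Dirac case.
\begin{enumerate}
\item[(i)] The function $I$ is finite, nondecreasing and convex, and $I(0)=0$.
\item[(ii)] For large $R$, we have $cR^{1+d/2}\le I(R)\le CR^{d/2}\psi^*(R/t)$.
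\item[(iii)] Let $R$ be large, and let $V\ge0$ be a random field on some probability space with $\E[\iint\psi^*(V)]\le2I(R)$. Then every deterministic $\phi$ satisfies
\[
\iint\E[V^{q'}]^{1/q'}\,|\phi|\le CR\nR\phi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A convex combination of barriers is a barrier at the combined level, and $\psi^*$ is convex. So $I$ is convex. It is clearly nondecreasing with $I(0)=0$. A path in $\calh$ that leaves the ball of radius $\sqrt{2Rt}$ has energy at least $R$. Hence $(R/t)\bone_{\{|y|\le\sqrt{2Rt}\}}$ is an $R$-barrier, which gives finiteness and the upper bound in (ii).

For the lower bound, let $V$ be an $R$-barrier. Testing $V_{1/2}$ with $\ga=0$ gives $\iint V\phi_{1/2}\ge R/2$. By Young's inequality, \eqref{eq:power} and Lemma~\ref{lem:dens}~(i),
\[
\tfrac12R^{1+\frac d2}\le\iint\psi^*(V)+\iint\psi(R^{\frac d2}\phi_{1/2})\le\iint\psi^*(V)+CR^{\frac d2}.
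\]

For (iii), let $\psi'(u)=R/t$, so that $u\ge1$ for large $R$. Both $\psi(u)$ and $\psi^*(R/t)$ are at most $uR/t$. In particular, $I(R)\le CuR^{1+d/2}$. By Condition (S)~(b), there is $C_1$ such that $\psi^*(v)\ge Kuv-C_1K^quR$ for all $K\ge1$. For $v\ge2C_1R$, the choice $K^{q-1}=v/(2C_1R)$ gives $\psi^*(v)\ge c\,uR\,(v/R)^{q'}$. Consequently,
\[
\E\biggl[\iint V^{q'}\bone_{\{V\ge2C_1R\}}\biggr]\le CR^{q'+\frac d2}.
\]
The claim follows from $V\le2C_1R+V\bone_{\{V\ge2C_1R\}}$ and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:dens}
Fix $\eps\in(0,1)$. For a continuous path $\pi$, let $\phi^\pi(s,y)=\phi_\eps(s,y-\pi_s)$.
\begin{enumerate}
\item[(i)] We have $\nR{\phi^\pi}\le C_\eps$. Moreover, $\nR{\phi^\pi-\phi^{\pi'}}\to0$ as $\delta\downarrow0$, uniformly in $R$ and in all $\pi,\pi'$ with $\|\pi-\pi'\|_\infty\le\delta\sqrt R$.
\item[(ii)] Let $\rho(s,\cdot)$ be the density of $B_s+\ga^n_s+\eps\sqrt R\,\ell^n(s)\zeta$, as in the proof of Theorem~\ref{thm:tail}. Then $\nR{\rho-\phi^\ga}\to0$ as $R\to\infty$, uniformly in all $\ga$ with $\cale(\ga)\le R$.
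\end{enumerate}
\end{lemma}

\begin{proof}
The norm $\nR\phi$ is the sum of the $L^1$- and $L^q$-norms of the rescaled function $R^{d/2}\phi(s,\sqrt Ry)$. It is invariant under time-dependent spatial shifts. Let $u_\varrho$ be the uniform density on the centered ball of radius $\varrho$, and let $j\in\{1,q\}$. Then $\|u_\varrho\|_{L^j}^j=C\varrho^{-d(j-1)}$, and $(\varrho,x)\mapsto u_\varrho(\cdot-x)$ is continuous from $(0,\infty)\times\R^d$ to $L^j(\R^d)$.

After rescaling and centering, $\phi^\pi(s,\cdot)$ becomes $u_{\eps\ell(s)}$. By the choice of $\chi$, the function $\ell^{-d(j-1)}$ is integrable on $[0,t]$. Part (i) follows by dominated convergence.

For (ii), center at $\ga_s$ and rescale. Then $\rho(s,\cdot)$ becomes
\[
\widetilde\rho(s,\cdot)=\E[u_{\eps\ell^n(s)}(\cdot-D_s)],\qquad D_s=\frac{B_s+\ga^n_s-\ga_s}{\sqrt R},\qquad |D_s|\le\frac{|B_s|}{\sqrt R}+\sqrt{\frac{2t}n}.
\]
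Since $\ell^n(s)\to\ell(s)$, we have $\|\widetilde\rho(s,\cdot)-u_{\eps\ell(s)}\|_{L^j}^j\to0$ for each $s\in(0,t)$, uniformly in $\ga$. On $[2^{-n}t,t-2^{-n}t]$, the dyadic points in \eqref{eq:partition} ensure that $\ell^n\ge\ell/2$. There, this quantity is dominated by $C_\eps\ell(s)^{-d(j-1)}$.

On the two remaining intervals, we use that $B_s$, given $B_0$, is Gaussian with variance $s(t-s)/t$ in each coordinate. This gives
\[
\|\widetilde\rho(s,\cdot)\|_{L^j}^j\le C\biggl(\frac R{s(t-s)}\biggr)^{\frac d2(j-1)}.
\]
The integral of this bound over the two intervals is at most $CR\,2^{-n(1-d(q-1)/2)}$. It tends to $0$ because $n=\lfloor\sqrt R\rfloor$.
\end{proof}

\begin{lemma}\label{lem:large}
There are $c,C>0$ and almost surely finite random variables $\Xi(x)$, which are increasing functions of the set of atoms of $\La_\ge$, such that
\[
\M^1_x\Bigl(\sup_{s\le t}|\pi_s-x|>\varrho\Bigr)\le Ce^{-c\varrho^2}\,\Xi(x),\qquad\varrho>0.
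\]
In the flat case, the law of $\Xi(x)$ does not depend on $x$, and $\E[\Xi(x)^p]<\infty$ whenever $p\in(0,1]$ and $\int_{[1,\infty)}z^p\,\la(\dd z)<\infty$.
\end{lemma}

\begin{proof}
Let $\widehat g(s,y)=2^{1+d/2}g(2s,y)$, so that
\[
g(s,y)=\tfrac12e^{-|y|^2/(4s)}\,\widehat g(s,y).
\]
Let $\Xi(x)$ be the sum over chains that defines $Y^1(t,x)$, with every $g$ replaced by $\widehat g$. After rescaling space by $\sqrt2$, it is a constant multiple of a variable of the form $Y^1(t,x')$, for a noise whose jumps are doubled and whose intensity is multiplied by $2^{d/2}$. The logarithmic moment condition is preserved, so $\Xi(x)<\infty$ almost surely.

Consider a chain with $n$ atoms. Suppose first that one of the points $y_0,\dots,y_n$ is at distance more than $\varrho/2$ from $x$. By the Cauchy--Schwarz inequality, $\sum_i|y_{i+1}-y_i|^2/(s_{i+1}-s_i)\ge\varrho^2/(4t)$. Hence $\prod g\le e^{-\varrho^2/(16t)}\prod\widehat g$. Otherwise, the path can leave the ball only if one of its $n+1$ bridges deviates by $\varrho/2$ from its chord. This has probability at most $2d(n+1)e^{-\varrho^2/(2dt)}$, and $(n+1)\prod g\le\prod\widehat g$. Summing over the chains proves the first claim.

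For the moment bound, we use the subadditivity of $x\mapsto x^p$, as in \cite[proof of Thm.~3.1]{CK23}. Both $\int\widehat g(s,y)\,\dd y$ and $\int\widehat g(s,y)^p\,\dd y$ are bounded for $s\le t$. Therefore,
\[
\E[\Xi(x)^p]\le C\sum_{n=0}^\infty\frac1{n!}\biggl(Ct\int_{[1,\infty)}z^p\,\la(\dd z)\biggr)^n<\infty.\qedhere
\]
\end{proof}

\end{document}
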